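# At least cε⁻ⁿ solutions with two nodal domains on every closed Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clapp and Micheletti proved that the subcritical equation $-\varepsilon^2\Delta_g u+u=|u|^{p-2}u$ on a closed $n$-manifold has, for small $\varepsilon$, at least $\operatorname{cupl}C(M)$ pairs of solutions with exactly two nodal domains. This number never exceeds $2n$. We prove that there are at least $c\,\varepsilon^{-n}$ such pairs, for every metric and every subcritical exponent. For two-spike solutions we also replace the cup-length by the Lusternik–Schnirelmann category.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$. Let $p>2$, with $p<2n/(n-2)$ if $n\ge3$. We study

$$-\varepsilon^2\Delta_g u+u=|u|^{p-2}u\quad\text{on }M.\tag{1.1}$$

Let $N_2(\varepsilon)$ be the number of pairs $\pm u$ of solutions for which $\{u>0\}$ and $\{u<0\}$ are both nonempty and connected. Let $U$ be the positive radial ground state of $-\Delta U+U=U^{p-1}$ in $\mathbb R^n$, and let $c_\infty$ be its energy. Let $C(M)$ be the space of unordered pairs of distinct points of $M$. Category and $\mathbb Z/2$ cup-length are normalized to equal $1$ for a point.

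**Previous results.** Clapp and Micheletti [CM] proved that $N_2(\varepsilon)\ge\operatorname{cupl}C(M)\geq n+1$ for small $\varepsilon$. Their solutions have one positive and one negative spike. Dávila, Barrantes and Munive [DBM] obtained the same bound for a Yamabe-type variant. To my knowledge this is the best bound known on an arbitrary manifold. It is at most $2n$, since $C(M)$ is an open $2n$-manifold. Other results require a symmetry [GM] or a condition on the scalar curvature [MP].

For *positive* solutions of the Neumann problem, Lin, Ni and Wei [LNW] obtained an unbounded number of spikes, and Ao, Wei and Zeng [AWZ] reached the order $\varepsilon^{-n}$. They maximize a reduced energy, which is not possible when both signs occur. D'Aprile and Pistoia [DP] used a min-max argument to construct mixed-sign clusters of at most six spikes near a minimum of a potential.

**New results.**

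**Theorem A.** *There is an integer $q=q(n)\geq2$ with the following property. For every $\Lambda>0$ there is $b>0$ such that, for every $a\in(0,b)$, all sufficiently small $\varepsilon$, and every multiple $k$ of $q$ in $[a\varepsilon^{-n},b\varepsilon^{-n}]$, equation (1.1) has a solution $u$ such that:*

1. *the sets $\{u>0\}$ and $\{u<0\}$ are nonempty and connected;*
2. *$u$ has exactly $k$ positive local maxima and exactly one negative local minimum;*
3. *there are points $x_1,\dots,x_k,y$ at mutual distances at least $\Lambda\varepsilon$ with*
$$\Big\|u-\sum_{i=1}^kU\big(d_g(\cdot,x_i)/\varepsilon\big)+U\big(d_g(\cdot,y)/\varepsilon\big)\Big\|_\infty\le1/\Lambda .$$

*In particular, there is $c=c(M,g,p)>0$ such that $N_2(\varepsilon)\ge c\,\varepsilon^{-n}$ for all small $\varepsilon$.*

By volume, $\varepsilon^{-n}$ is the largest possible order for the number of such spikes.

**Theorem B.** *For every $\delta>0$ and all small $\varepsilon$, equation (1.1) has at least $\operatorname{cat}C(M)$ pairs of solutions with exactly one positive local maximum, exactly one negative local minimum, two nodal domains, and rescaled energy at most $2c_\infty+\delta$.*

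These solutions lie in the energy range of [CM]. One always has $\operatorname{cat}\ge\operatorname{cupl}$. Section 6 gives examples with $\operatorname{cat}C(M)=2n$ and $\operatorname{cupl}C(M)=n+1$.

**Method.** We insert one negative spike into a nearly optimal packing of positive spikes and use a Borsuk–Ulam theorem to find a critical point. The reduction in Section 2, including the device of adding one spike at a time, follows ideas of [LNW, AWZ].

The main difficulty is compactness. A regular hexagon of positive spikes around a negative one is balanced to leading order at every scale. Section 3 shows that there is nevertheless no exact, well-separated equilibrium in $\mathbb R^n$ with a single negative spike and summable interactions. Some restriction on the signs is needed, in view of the solutions in [MPW]. Ishizuka [I] proved a related dynamical result for the damped Klein–Gordon equation in the plane; we do not use it.

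## 2. A reduction that is uniform in the number of spikes

### Notation

Put $M_\varepsilon=(M,\varepsilon^{-2}g)$ and $M_0=\mathbb R^n$, with distance $d$. With $f(t)=|t|^{p-2}t$, the equation becomes $-\Delta u+u=f(u)$ on $M_\varepsilon$. Its energy is
$$J(u)=\int\tfrac12(|\nabla u|^2+u^2)-\tfrac1p|u|^p .$$
Constants $c,C$ depend only on $(M,g,p)$. Outside Section 3, $o(1)$ denotes a quantity that tends to $0$ as $\varepsilon\to0$, uniformly in the number and positions of the spikes.

We use standard facts about $U$ [Kw, NT]. It is decreasing, $U''(0)<0$, $U'/U\to-1$, and $U(r)\sim\text{const}\cdot r^{-(n-1)/2}e^{-r}$. The $H^1$-kernel of $-\Delta+1-f'(U)$ is spanned by the $\partial_jU$.

Set
$$\eta=\tfrac14\min(1,p-2),\qquad\gamma=1-\eta,\qquad\theta=\tfrac12+2\eta=\min\big(1,\tfrac{p-1}2\big).$$
Then $\gamma(p-1)\ge1+2\eta$, $\gamma\theta\ge\frac12+\eta$, and $\gamma p/2\ge\gamma(1+2\eta)\ge1+\eta/2$.

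Let $\Theta(s,t)=\max(|s|,|t|)^{p-2}\min(|s|,|t|)$. For bounded $s,t$,

$$\begin{gathered}|f(s+t)-f(s)-f(t)|+|s|\,|f'(s+t)-f'(s)|\le C\Theta(s,t)\le C\min\{|st|^\theta,\ |s|^{4\eta}|t|\},\\ \big||s+t|^p-|s|^p-|t|^p-pf(s)t-pf(t)s\big|\le C|st|^{1+2\eta}.\end{gathered}\tag{2.1}$$

Let $G$ be the Green function of $-\Delta+1$ on $\mathbb R^n$, and let $\Psi=f(U)*U=G*(f(U)*f(U))$. Apply the mean value property to the part of the radial function $f(U)*f(U)$ inside $B(0,r-1)$. This gives a positive multiple $P$ of $G$ with
$$|\Psi-P|+|\Psi'-P'|=O(r^Ce^{-(p-1)r}).$$
Put $F=-P'$. For $r\ge1$ the functions $P$, $F$ and $U$ are comparable.

A *configuration* $\xi$ is a family of points $x_i\in M_\varepsilon$ with signs $\sigma_i=\pm1$ and separation $L=L(\xi)=\inf_{i\ne j}d(x_i,x_j)\ge1$. It may be infinite if $\varepsilon=0$. A ball of radius $t$ contains at most $C(1+t/L)^n$ of its points. Hence, if all $d(z,x_i)\ge s\ge1$,

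$$\sum_ie^{-d(z,x_i)}\le C(1+s/L)^ne^{-s},\qquad\sum_iP(d(z,x_i))\le C(1+s/L)^nP(s).\tag{2.2}$$

Let $U_z=\chi(\varepsilon d(\cdot,z))\,U(d(\cdot,z))$. Here $\chi$ is a fixed cutoff, equal to $1$ near $0$ and supported below the injectivity radius of $g$. Then
$$|-\Delta U_z+U_z-f(U_z)|\le C\varepsilon e^{-d(\cdot,z)}.$$
Put $w_i=\sigma_iU_{x_i}$, $w=\sum w_i$ and $d_\xi=\min_id(\cdot,x_i)$.

Fix a nonzero, radial, nonincreasing $\zeta\in C_c^\infty(B_1)$. Define $\bar\phi(z)=\int\zeta(d(x,z))\phi(x)\,dx$. For $c\in T_zM_\varepsilon$ let $Z_z[c](x)=c\cdot\nabla_z\zeta(d(x,z))$, so that $\int Z_z[c]\phi=c\cdot\nabla\bar\phi(z)$.

**Lemma 1.** *Let $L$ be large, and let $\varepsilon\ge0$ and $\|A-f'(w)\|_\infty$ be small. Let $\omega>0$ be a function with $\log\omega$ $\gamma$-Lipschitz. Every bounded solution $(\phi,(c_i))$ of*

$$(-\Delta+1-A)\phi=h+\sum_iZ_{x_i}[c_i],\qquad\nabla\bar\phi(x_i)=\nu_i\tag{2.3}$$

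*satisfies*
$$\sup\frac{|\phi|}\omega+\sup_i\frac{|c_i|}{\omega(x_i)}\le C\Big(\sup\frac{|h|}\omega+\sup_i\frac{|\nu_i|}{\omega(x_i)}\Big).$$

*Proof.* Replacing $\omega$ by $\omega+t$ and letting $t\downarrow0$, we may assume the left side is finite. If the lemma fails, there is a sequence with $L\to\infty$, $\varepsilon\to0$ and $\|A-f'(w)\|_\infty\to0$, along which the left side equals $1$ and the bracket on the right tends to $0$.

Centre normal coordinates at any sequence of points $x_i$ and divide by $\omega(x_i)$. A subsequence converges locally to a solution of
$$(-\Delta+1-f'(U))\phi=Z_0[c],\qquad\nabla\bar\phi(0)=0,\qquad|\phi|\le e^{\gamma|x|}.$$
Since $\gamma<1$, we have $\phi=G*(f'(U)\phi+Z_0[c])$. Iterating this identity shows that $\phi$ decays exponentially. Since $\int\nabla\zeta\cdot\nabla U>0$, testing with $\nabla U$ gives $c=0$. Nondegeneracy and the constraint then give $\phi=0$.

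So $\sup_i|c_i|/\omega(x_i)\to0$, and the points where $|\phi|/\omega\ge\frac12$ move infinitely far from the configuration. Centring at such points gives a nonzero solution of $-\Delta\phi+\phi=0$ with $|\phi|\le e^{\gamma|x|}$. This is impossible. ∎

Fix a small $\delta_0>0$. A *reduced solution* for $\xi$ is a function $u$, with bounded multipliers $c_i$, such that

$$-\Delta u+u-f(u)=\sum_iZ_{x_i}[c_i],\qquad\nabla\bar u(x_i)=0,\qquad\|u-w\|_\infty\le\delta_0 .$$

From now on $L_0$ is a large constant, $\varepsilon$ is small, and all configurations have $L\ge L_0$.

**Lemma 2.** *For $\varepsilon>0$ there is a unique reduced solution $u_\xi$, and it is $C^1$ in $\xi$. For $\varepsilon\ge0$, every reduced solution satisfies*

$$|u-w|\le C(e^{-\eta L}e^{-\gamma d_\xi}+\varepsilon),\qquad|c_i|\le C(e^{-\eta L}+\varepsilon).\tag{2.4}$$

*If $\varepsilon=0$ and $x_i$ is a point of $\xi$ nearest to $x$, then at $x$*

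$$|f(u)-f(w_i)|+\sum_{j\ne i}|f(w_j)|\le Ce^{-\eta L}e^{-(1+\eta)d_\xi},\tag{2.5}$$

$$|u-w|\le Ce^{-\eta L}\sum_j|w_j|,\qquad|u-w|\le L^Ce^{-\theta L}.\tag{2.6}$$

*Proof.* Let $t$ be the distance from $x$ to the points other than $x_i$. Then $t\ge d_\xi$ and $t+d_\xi\ge L$. By (2.2),

$$|f(w)-f(w_i)|+\sum_{j\ne i}|f(w_j)|\le C(1+t)^Ce^{-(p-2)d_\xi-t}\le C\min\{e^{-\eta L}e^{-(1+\eta)d_\xi},\ L^Ce^{-\theta L}\}.\tag{2.7}$$

Also $|\nabla\bar w(x_i)|\le C(e^{-L}+\varepsilon)$.

For $\varepsilon>0$, problem (2.3) is Fredholm of index zero, so it is uniquely solvable by Lemma 1. The contraction principle in the ball $\|u-w\|_\infty\le\delta_0$ gives $u_\xi$. The implicit function theorem gives the $C^1$ dependence.

For any reduced solution, $\phi=u-w$ solves (2.3) with
$$A=\int_0^1f'(w+\tau\phi)\,d\tau,\qquad h=f(w)-\sum f(w_j)+O(\varepsilon),\qquad\nu_i=-\nabla\bar w(x_i).$$
Lemma 1 with $\omega=e^{-\eta L}e^{-\gamma d_\xi}+\varepsilon$ gives (2.4). With $\omega=1$ it gives the second bound in (2.6).

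For $\varepsilon=0$, (2.4) yields $|f(u)-f(w)|\le Ce^{-\eta L}e^{-\gamma(p-1)d_\xi}$, and (2.5) follows. The first bound in (2.6) follows from
$$\phi=G*\Big(f(u)-\sum f(w_j)+\sum Z_{x_j}[c_j]\Big)$$
and $G*e^{-(1+\eta)|\cdot|}\le CU$. ∎

**Local limits.** Let $\varepsilon\to0$ and centre normal coordinates at arbitrary points. Along a subsequence, the configurations converge locally to a configuration in $\mathbb R^n$, possibly empty or infinite. By Schauder estimates, the reduced solutions converge in $C^2_{\rm loc}$, with their multipliers, to a reduced solution for the limit. Thus (2.6) implies, by contradiction,

$$\Big|u_\xi-\sum_i\sigma_iU(d(\cdot,x_i))\Big|\le Ce^{-\eta L_0}\sum_iU(d(\cdot,x_i))+o(1).\tag{2.8}$$

**The reduced energy.** For $\varepsilon>0$ and a configuration of $N$ points, put
$$V(\xi)=Nc_\infty-J(u_\xi).$$
Differentiating the constraints gives $\nabla_{x_i}V=\nabla^2\bar u_\xi(x_i)\,c_i$. The matrix here is close to $\sigma_i\nabla^2\bar U(0)$, and $\nabla^2\bar U(0)$ is a negative multiple of the identity. Hence $V$ is $C^2$ and

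$$|c_i|\le C|\nabla_{x_i}V|.\tag{2.9}$$

In particular, critical points of $V$ give solutions of the equation.

**Lemma 3.** *Let $X$ be a configuration of positive points, possibly empty. Let $\xi$ be obtained by adding a point $z$ of sign $\sigma$, with $L(\xi)\ge L_0$. Put $S=\sum_{x\in X}P(d(z,x))$. Then*
$$\tfrac12S-o(1)\le\sigma\,\big(V(\xi)-V(X)\big)\le2S+o(1).$$

*Proof.* Put $u=u_X$, $v=u+\sigma U_z$ and $\psi=u_\xi-v$. Let
$$s=d(z,X),\qquad\lambda=e^{-(1/2+\eta)s}+\varepsilon^{1/2},\qquad\kappa=e^{-\eta L_0}+\varepsilon.$$
Then $\psi$ solves (2.3) for $\xi$, with
$$h=f(v)-f(u)-\sigma f(U_z)+O(\varepsilon e^{-d(\cdot,z)}),\qquad|\nu_i|\le CU(d(z,x_i)),\qquad|\nu_z|\le C\lambda.$$
We have $|u|\le C(e^{-\gamma d_X}+\varepsilon)$ and $d_X+d(\cdot,z)\ge s$. So (2.1) gives $|h|\le C\lambda\omega$, where $\omega=e^{-\eta d(\cdot,z)/2}$. By Lemma 1, $\psi$ and its multipliers are $O(\lambda\omega)$. Testing its equation with $\psi$ gives $\|\psi\|_{H^1}\le C\lambda$.

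The multiplier of $u_\xi$ at $z$ is $O(\lambda)$, and its other multipliers are $O(\kappa)$. Therefore
$$J(u_\xi)-J(v)=J'(u_\xi)\psi+O(\lambda^2)=O(\kappa S+\lambda^2).$$
Testing the equation of $u$ with $U_z$ and using (2.1) gives
$$J(v)=J(u)+c_\infty-\sigma\int f(U_z)u+O\Big(\kappa S+\int|uU_z|^{1+2\eta}\Big)+o(1).$$
The last integral is $O(e^{-(1+\eta/2)s}+\varepsilon)$. Finally, (2.8) gives
$$\int f(U_z)u=(1+O(\kappa))\sum_i\Psi(d(z,x_i))+o(1).$$
Since $S\ge P(s)$ and $\Psi/P\to1$, the lemma follows for $L_0$ large. ∎

## 3. There is no Euclidean equilibrium with one negative spike

In this section $\varepsilon=0$, $r_{ij}=|x_i-x_j|$ and $e_{ij}=(x_i-x_j)/r_{ij}$.

**Theorem 4.** *There is $L_*$ with the following property. Let $\xi$ be a finite or infinite configuration in $\mathbb R^n$ with at most one negative point. Suppose that $L(\xi)\ge L_*$ is attained by some pair, and that $\sum_{i<j}P(r_{ij})<\infty$. Then no reduced solution for $\xi$ solves $-\Delta u+u=f(u)$.*

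Suppose there are counterexamples with $L\to\infty$. All asymptotic notation in this section refers to this limit.

### 3.1. Localization

Let $\Omega_i$ be the Voronoi cell of $x_i$, and let $\varrho_i=1_{\Omega_i}f(u)$. Then $u=\sum_jG*\varrho_j$. Define
$$\mathbf F_{ij}=\frac1p\int_{\partial\Omega_i\cap\partial\Omega_j}|u|^p\,e_{ji}-\int\varrho_i\,(\nabla G*\varrho_j).$$
Since $\nabla G$ is odd, $\mathbf F_{ij}=-\mathbf F_{ji}$ and $\int\varrho_i(\nabla G*\varrho_i)=0$. The divergence theorem applied to $\int_{\Omega_i}f(u)\nabla u$ then gives $\sum_{j\ne i}\mathbf F_{ij}=0$.

By (2.5), and because $|x-x_i|\geq L/2$ outside $\Omega_i$,
$$|\varrho_i-f(w_i)|\le Ce^{-\eta L}e^{-(1+\eta)|x-x_i|}.$$
The face integral is $O(r_{ij}^Ce^{-\gamma pr_{ij}/2})$. Hence

$$\mathbf F_{ij}=F(r_{ij})\big(\sigma_i\sigma_je_{ij}+O(e^{-\eta L/4})\big).\tag{3.1}$$

Take a point $z$ and $R\in[L,L^6]$. Put
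$$\omega(x)=\min\Big\{\Big(\frac{|x-z|}R\Big)^R,\Big(\frac{|x-z|}R\Big)^{-1/2}\Big\},\qquad v(x)=\omega(x)(x-z),\qquad\omega_{ij}=\int_{[x_i,x_j]}\omega\,ds .$$
The matrix $Dv$ is symmetric, with eigenvalues in $[\omega/2,(R+1)\omega]$. So
$$e_{ij}\cdot(v(x_i)-v(x_j))\ge\omega_{ij}/2,\qquad|v(x_i)-v(x_j)|\le(R+1)\omega_{ij}.$$
We also use the elementary bound

$$\int_{[x,x']}|\cdot-z|^{-1/2}ds\le C|x-x'|\,\max(|x-z|,|x'-z|)^{-1/2}.\tag{3.2}$$

The identity $\sum_{i<j}\mathbf F_{ij}\cdot(v(x_i)-v(x_j))=0$ holds for compactly supported fields. It extends to our $v$ by dominated convergence. Indeed, cutoffs of $v$ at large scales have gradients bounded by $C_R|x-z|^{-1/2}$, so by (3.2) it suffices that
$$\sum_{i<j}F(r_{ij})\,r_{ij}\max(|x_i-z|,|x_j-z|)^{-1/2}<\infty.$$
For the pairs with $r_{ij}^2\le\max(|x_i-z|,|x_j-z|)$, this follows from the summability hypothesis. For the other pairs it follows from (2.2).

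Since $Re^{-\eta L/4}\to0$, the identity and (3.1) give

$$\sum_{\sigma_i=\sigma_j}\omega_{ij}F(r_{ij})\le CR\sum_{\sigma_i\ne\sigma_j}\omega_{ij}F(r_{ij}).\tag{3.3}$$

In particular, there is a negative point. Place it at $x_0=0$, and write $r_i=|x_i|$.

Take $z=0$ in (3.3). Since $(r/R)^R\le e^{r-R}$ for $r\le R$, the right side is at most $R^Ce^{-R}$. If $R=r_i$, then $\omega_{ij}\ge c$ for every $j\ne i$. Thus, for positive points,

$$r_{ij}\ge r_i-C\log L\qquad\text{whenever }r_i\le L^6.\tag{3.4}$$

Next suppose that two positive points have $r_{ij}=L$. Take $z=x_i$ and $R=L$. Then $\omega_{ij}\ge\frac12$, and $\omega_{0l}\le Cr_l(L/r_i)^{1/2}$ for all $l$ by (3.2). So (3.3) gives
$$F(L)\le CL^{5/2}r_i^{-1/2}F(L).$$
Hence $r_i\le CL^5$, and then $r_i\le2L$ by (3.4). The same holds for $r_j$.

Let $x_1,\dots,x_N$ be the positive points with $r_i\le2L$. Their number is bounded, so we may assume it is constant. We have shown that

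$$\min_{1\le i\ne j\le N}\{r_i,r_{ij}\}=L,\qquad r_i\le2L,\qquad r_{ij}\ge r_i-\sqrt L.\tag{3.5}$$

(If $N=1$, the first condition means $r_1=L$.) By (3.4) and the triangle inequality, every other positive point is at distance at least $2L-C\log L$ from $x_1,\dots,x_N$.

### 3.2. The forces to second order

Put $\mu=\min(p/2,\sqrt3)\in(1,2)$ and
$$Q(r)=\begin{cases}r^{-(n-1)(p-1)/2}e^{-pr/2},&p<2\sqrt3,\\ P(\sqrt3\,r),&p\ge2\sqrt3.\end{cases}$$
Then $Q'/Q\to-\mu$, and $e^{-\beta L}=o(Q(L))$ for every $\beta>\mu$.

Let $\mathcal N_i(t)=f(w_i+t)-f(w_i)-f'(w_i)t$. Testing the equation with $\nabla w_i$ gives $\int\mathcal N_i(u-w_i)\nabla w_i=0$. We claim that

$$\sum_{j\ne i}\int\mathcal N_i(w_j)\nabla w_i=o(Q(L)).\tag{3.6}$$

*Replacing $u$ by $w$.* Let $\phi=u-w$. By (2.1), (2.6) and $|\nabla U|\le CU$, this replacement changes the integral by at most
$$C\|\phi\|_\infty\int\big(\Theta(w_i,w-w_i)+\Theta(w_i,\phi)\big)\le L^Ce^{-2\theta L}.$$
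This is $o(Q(L))$, since $2\theta=\min(2,p-1)>\mu$.

*Three-body terms.* It remains to bound the integral of
$$E=\Big|f(w)-f(w_i)-\sum_{j\ne i}\big(f(w_i+w_j)-f(w_i)\big)\Big|\,|w_i|.$$
This vanishes if there are only two points. Otherwise, at a point $x$, let $d_1\le d_2\le d_3$ be the three smallest distances to the configuration. Let $v_1\ge v_2$ be the two largest $|w_j|$, and let $v_3$ be the sum of all the others. Then
$$E\le C(v_1+v_3)^{p-2}(v_2+v_3)v_3 .$$
To check this, consider three cases.

- If $|w_i|=v_1\ge2(v_2+v_3)$, use mixed second differences and $|f''|\le Cv_1^{p-3}$ on $[v_1/2,3v_1/2]$.
- If instead $w_i$ is one of the two largest terms and $|w_i|\le2(v_2+v_3)$, compare $f(w)$ with $f$ of the sum of those two terms. The first factor of $E$ is at most $C(v_1+v_3)^{p-2}v_3$.
- If $w_i$ is not one of the two largest terms, then $|w_i|\le v_3$. The first factor is at most $C(v_1+v_3)^{p-2}(v_2+v_3)$.

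Therefore $E\le C(1+d_3)^Ce^{-[(p-2)d_1+d_2+d_3]}$.

We have $d_1+d_2\ge L$. Also $d_3\ge L/\sqrt3$, because the squared mutual distances of three points in a ball of radius $d_3$ sum to at most $9d_3^2$. Since $p\ge2\mu$,
$$\begin{aligned}(p-2)d_1+d_2+d_3&\ge(2\mu-2)(d_1+d_2)+(4-2\mu)d_2+(d_3-d_2)\\&\ge\mu L+\min(1,4-2\mu)(d_3-L/2)\ \ge\ (\mu+c)L .\end{aligned}$$
Use this on $B(x_i,2L)$, and use $E\le C|w_i|$ outside that ball. This proves (3.6).

*Two-body terms.* Let $\sigma=\sigma_i\sigma_j$, $r=r_{ij}$ and $\tilde U=U(\cdot-re_1)$. By symmetry, $\int\mathcal N_i(w_j)\nabla w_i=\sigma F_\sigma(r)e_{ij}$, where
$$F_\sigma(r)=-\Psi'(r)+\int K_\sigma(U,\tilde U)(-\partial_1U),\qquad K_\sigma(s,t)=\sigma\big(f(s+\sigma t)-f(s)\big)-f'(s)t-f(t).$$
Taylor's formula gives $s|K_\sigma(s,t)|\le C\max(s,t)^{p-2\theta}\min(s,t)^{2\theta}$ for $s,t>0$. If $p\ge4$, the last integral is therefore $O(r^Ce^{-2r})$.

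Suppose $p<4$, so that $2\theta>p/2$. Substitute $x=(r/2+t,\sqrt r\,z)$ with $z\in\mathbb R^{n-1}$. As $r\to\infty$,
$$s_1:=|x|-r/2\to t+|z|^2,\qquad s_2:=|x-re_1|-r/2\to-t+|z|^2.$$
The integrand divided by $U(r/2)^p$ is bounded by
$$C(1+|s_1|+|s_2|)^C\exp\big(-\tfrac p2(s_1+s_2)-(2\theta-\tfrac p2)|s_1-s_2|\big).$$
Here $s_1+s_2\ge0$ and $\max(s_1,s_2)\ge\max(|t|,|z|-1)$, so dominated convergence applies. The integral divided by $r^{(n-1)/2}U(r/2)^p$ tends to
$$\iint K_\sigma(e^{-t-|z|^2},e^{t-|z|^2})\,e^{-t-|z|^2}\,dt\,dz .$$
This limit is strictly larger for $\sigma=+$ than for $\sigma=-$. Indeed,
$$K_+(s,t)-K_-(s,t)=f(s+t)+f(s-t)-2f(s)$$
vanishes at $t=0$ and has positive $t$-derivative for $s,t>0$.

In all cases we obtain constants $\lambda_\pm$ with
$$F_\pm=-(P+\lambda_\pm Q)'+o(Q),\qquad\begin{cases}\lambda_+>\lambda_-,&p<2\sqrt3,\\ \lambda_+=\lambda_-=0,&p\ge2\sqrt3.\end{cases}$$
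For $x=(x_1,\dots,x_N)$ define
$$W(x)=\sum_{1\le i<j\le N}(P+\lambda_+Q)(r_{ij})-\sum_{i=1}^N(P+\lambda_-Q)(r_i).$$
The points outside the cluster contribute $O(L^Ce^{-2L})$ to (3.6). Hence $\nabla W(x)=o(Q(L))$. The next lemma gives a contradiction and completes the proof of Theorem 4.

### 3.3. The finite-dimensional problem

**Lemma 5.** *There is no sequence $(L,x)$ with $L\to\infty$ that satisfies (3.5) and $\nabla W(x)=o(Q(L))$.*

*Proof.* Suppose there is one. We abbreviate $Q(L)$ to $Q$.

**Step 1: we may assume that also $W(x)=o(Q)$.** We use a curve argument familiar from the study of definable gradients [Ku].

The function $\alpha=P/F$ satisfies
$$\alpha'=\alpha^2+\frac{n-1}r\alpha-1,\qquad P'=-P/\alpha .$$
The Pfaffian closure of the real field is o-minimal, and in it solutions of scalar equations $y'=\Phi(r,y)$ with $\Phi$ definable and $C^1$ are definable [S]. Thus $P$, $Q$ and $W$ are definable. We use definable choice and the monotonicity theorem [vdD].

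Fix $\tau>0$. The set of $(L,x)$ satisfying (3.5) and $|\nabla W(x)|\le\tau Q(L)$ is definable, and $L$ is unbounded on it. So it contains a definable curve $(L,x(L))$, which is defined and $C^1$ for all large $L$.

Each coordinate of $x'(L)$ has a limit in $[-\infty,\infty]$. Since $|x_i(L)|\le2L$, we get $|x'(L)|\le3\sqrt N$ for large $L$. Since $W(x(L))\to0$,
$$|W(x(L))|\le3\sqrt N\,\tau\int_L^\infty Q(r)\,dr\le C\tau Q(L).$$
Letting $\tau\to0$ produces the required sequence.

**Step 2: a one-sided estimate.** Put
$$t_i=F(r_i),\quad t_{ij}=F(r_{ij}),\quad D_{ij}=r_{ij}-r_i,\quad\hat x_i=x_i/r_i,\quad\kappa_{ij}=\hat x_i\cdot e_{ij},\quad T=\sum_{i\ne j}t_{ij}|D_{ij}|.$$
The gradient condition gives

$$t_i\hat x_i=\sum_{l\ne i}t_{il}e_{il}+O(Q).\tag{3.7}$$

All lengths lie in $[L,4L]$, so the law of cosines gives

$$|\kappa_{ij}-\tfrac12|\le C(|D_{ij}|+|D_{ji}|)/L.\tag{3.8}$$

Fix $i,j$. Write $e_{ij}=\kappa_{ij}\hat x_i+\sqrt{1-\kappa_{ij}^2}\,\nu$ with $\nu\perp\hat x_i$ a unit vector, and let $z=\sqrt3\,\hat x_i+\nu$. Then
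$$z\cdot\hat x_i=\sqrt3,\qquad z\cdot e_{ij}\ge\sqrt3-C|\kappa_{ij}-\tfrac12|,$$
and for every $l$,
$$z\cdot e_{il}\ge\sqrt3\,\kappa_{il}-\sqrt{1-\kappa_{il}^2}\ge-C|\kappa_{il}-\tfrac12|.$$
Multiplying (3.7) by $z$ therefore gives $t_{ij}-t_i\le C(T/L+Q)$.

If $D_{ij}<0$, then $|D_{ij}|\le\sqrt L$ by (3.5). Since $F'/F\to-1$,
$$t_{ij}-t_i\ge c\,t_{ij}\min(1,|D_{ij}|)\ge c\,t_{ij}|D_{ij}|/\sqrt L .$$
With $D^-=\max(-D,0)$, we conclude that

$$\sum_{i\ne j}t_{ij}D_{ij}^-\le C\big(T/\sqrt L+\sqrt L\,Q\big).\tag{3.9}$$

**Step 3: a radial identity.** By Step 1,
$$W+\sum_i\alpha(r_i)\,\hat x_i\cdot\nabla_{x_i}W=o(Q).$$
The terms $P(r_i)$ cancel, and this reads

$$\sum_{i<j}t_{ij}B_{ij}=\mathcal R+o(Q),\tag{3.10}$$

where $B_{ij}=\alpha(r_i)\kappa_{ij}+\alpha(r_j)\kappa_{ji}-\alpha(r_{ij})$ and
$$\mathcal R=\lambda_+\sum_{i<j}\Big[Q(r_{ij})+Q'(r_{ij})\big(\alpha(r_i)\kappa_{ij}+\alpha(r_j)\kappa_{ji}\big)\Big]-\lambda_-\sum_i\Big[Q(r_i)+\alpha(r_i)Q'(r_i)\Big].$$

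The Bessel expansion of $G$ gives $\alpha=1-\frac{n-1}{2r}+O(r^{-2})$. Its differential equation then gives $\alpha'=O(r^{-2})$. Thus
$$B_{ij}=\alpha(r_{ij})(\kappa_{ij}+\kappa_{ji}-1)+O\big((|D_{ij}|+|D_{ji}|)/L^2\big).$$
By the law of cosines,
$$\kappa_{ij}+\kappa_{ji}-1=\frac{(r_i+r_j)\big(r_{ij}^2-(r_i-r_j)^2\big)}{2r_ir_jr_{ij}}-1 .$$
Suppose $r_j\ge r_i$. At $r_{ij}=r_j$ this expression equals $r_i(r_j-r_i)/(2r_j^2)$. Its derivative with respect to $r_{ij}$ lies between $c/L$ and $C/L$. Therefore
$$L\,B_{ij}\ge c(|D_{ij}|+|D_{ji}|)-C(D_{ij}^-+D_{ji}^-).$$
Together with (3.9) and (3.10), this gives

$$c\,T/L\le\mathcal R+o(Q).\tag{3.11}$$

Since $\mathcal R=O(Q)$ and $\mu>1$, we obtain $T=O(LQ)=o(F(L))$.

**Step 4: the contradiction.** Pass to a subsequence along which all $r_i-L$ and $r_{ij}-L$ converge in $[0,\infty]$. Call a vertex $i$ or an edge $\{i,j\}$ *tight* if the corresponding limit is finite.

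For a tight edge, $T=o(F(L))$ forces $D_{ij},D_{ji}\to0$. Its endpoints are then tight, and $\kappa_{ij},\kappa_{ji}\to\frac12$ by (3.8). In particular, (3.5) shows that a tight vertex exists.

For a tight vertex $i$, (3.7) becomes $\hat x_i=\sum e_{il}+o(1)$, with the sum taken over the tight edges at $i$. Multiplying by $\hat x_i$ shows that every tight vertex lies on exactly two tight edges.

If $p<2\sqrt3$, it follows that
$$\mathcal R=(1-\mu)(\lambda_+-\lambda_-)\sum_{i\text{ tight}}Q(r_i)+o(Q).$$
So $\limsup\mathcal R/Q<0$, which contradicts (3.11).

If $p\ge2\sqrt3$, then $\mathcal R=0$. Let $\{i,j\}$ and $\{i,l\}$ be the two tight edges at a tight vertex. Since $|e_{ij}+e_{il}|\to1$, we have $r_{jl}/L\to\sqrt3$. Each of these edges subtends an angle $\pi/3+o(1/L)$ at the origin, so $r_{jl}\le\sqrt3L+O(1)$. Therefore $T/L\ge t_{jl}D_{jl}/L$ is at least a fixed positive multiple of $P(\sqrt3L)=Q$. This again contradicts (3.11). ∎

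## 4. The min-max argument

We return to $M_\varepsilon$. We consider configurations $\xi=(X,y)$, where $X$ consists of $k$ labelled positive points and $y$ is negative. We give $M_\varepsilon^{k+1}$ the product metric. For $k\varepsilon^n$ small, put
$$m_k=\min\{V(X):X\text{ consists of }k\text{ positive points},\ L(X)\ge L_0\}.$$

Lemma 3 and (2.2) have two immediate consequences.

**(I)** If $V(X,y)\le m_k+1$, then $V(X)\le m_k+C_1$ for a fixed constant $C_1$.

**(II)** Suppose $k\varepsilon^n\le b$. By volume, any set of at most $k$ points leaves a point at distance at least $h=cb^{-1/n}$ from it. Adding a positive spike there to a positive configuration raises $V$ by at most $Ch^nP(h)+o(1)$. This tends to $0$ as $b,\varepsilon\to0$.

Fix $L_1>\max(L_0,L_*)$, as large as desired.

**Lemma 6.** *There is $\beta\in(0,1)$ such that $|\nabla V(\xi)|\ge\beta$ whenever*
$$\varepsilon<\beta,\qquad k\varepsilon^n<\beta,\qquad L_1\le L(\xi)\le L_1+1,\qquad V(\xi)\le m_k+1 .$$

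*Proof.* Otherwise there is a sequence of such configurations with $\varepsilon\to0$, $k\varepsilon^n\to0$ and $\nabla V\to0$. Take a local limit centred at a point of a closest pair. The limit has at most one negative point. Its separation lies in $[L_1,L_1+1]$ and is attained. By (2.9), its multipliers vanish.

Fix a finite set $\mathcal A$ of positive points of the limit, and remove the corresponding points from $X$ one at a time. By Lemma 3, this lowers $V$ by at least $\frac12\sum_{\{i,j\}\subset\mathcal A}P(r_{ij})$ in the limit. By (II), the points can be reinserted elsewhere at a cost that tends to $0$. Now (I) and the definition of $m_k$ give
$$\sum_{\{i,j\}\subset\mathcal A}P(r_{ij})\le2C_1 .$$
The pairs containing the negative point are summable by (2.2). So the limit contradicts Theorem 4. ∎

Put $\delta=\beta/10$. Let $q=q(n)$ be a prime so large that among any $q$ unit vectors of $\mathbb R^n$, two are at distance less than $\frac14$.

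Assume $q\mid k$. Label the positive points $x_{s,j}$, with $1\le s\le k/q$ and $1\le j\le q$. The symmetric group $\mathfrak S_q$ acts on the index $j$, preserving $V$, $L$ and the metric. Define
$$\rho_j(\xi)=\min_sd(x_{s,j},y),\qquad\mathcal Z=\{\xi:L(\xi)\ge L_0,\ \rho_1(\xi)=\dots=\rho_q(\xi)\}.$$

**Lemma 7.** *If $b$ and $\varepsilon$ are small and $k\varepsilon^n\le b$, then $V>m_k-\delta$ on $\mathcal Z$.*

*Proof.* Let $\xi=(X,y)\in\mathcal Z$ and $r=d(y,X)$. Lemma 3 gives $V(\xi)\ge m_k-Cr^nP(r)-o(1)$. This suffices when $r$ exceeds a constant depending on $\delta$.

Otherwise $r$ is bounded. There are $q$ positive points at distance exactly $r$ from $y$, so $\ell:=L(X)\le r/3$ for small $\varepsilon$. Let $X'$ be $X$ with one point of a closest pair removed. By Lemma 3 and (2.2),
$$V(\xi)\ge V(X')+\tfrac12P(\ell)-CP(3\ell)-o(1)\ge V(X')-o(1),$$
since $L_0$ is large. Finally $V(X')\ge m_k-\delta/2$ by (II). ∎

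We use the following results of Blagojević and Ziegler [BZ, Theorem 1.2 and Section 3]. The space of $q$ distinct labelled points in $\mathbb R^2$ has an $\mathfrak S_q$-equivariant deformation retract $\mathcal E$. It is a finite free $\mathfrak S_q$-cell complex of dimension $q-1$, whose $q!$ vertices form one orbit. Since $q$ is prime, every continuous equivariant map $\mathcal E\to\mathbb R^q$ meets the diagonal $\{t_1=\dots=t_q\}$.

We need an equivariant copy of $\mathcal E$ at energy close to $m_k$. Moving all $k$ points at once would cost too much energy, so we arrange that only boundedly many are displaced at any time.

**Lemma 8.** *Let $b$ be small and $0<a<b$. If $\varepsilon$ is small and $a\le k\varepsilon^n\le b$, there is a continuous equivariant map*
$$\Gamma:\mathcal E\to\{\xi:L(\xi)>L_1+1,\ V(\xi)\le m_k+\delta\}.$$

*Proof.* **The minimizer is a net.** Let $X$ attain $m_k$, and let $\ell=L(X)$. By volume, $\ell\le Ca^{-1/n}$. Suppose some $z$ has $d(z,X)\ge2\ell$. Moving one point of a closest pair to $z$ changes $V$ by at most
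$$-\tfrac12P(\ell)+CP(2\ell)+o(1)<0,$$
which is impossible. So the open balls of radius $2\ell$ about $X$ cover $M_\varepsilon$. It follows that $\ell\ge cb^{-1/n}$. For small $\varepsilon$, all balls of radius $C\ell$ used below are almost Euclidean.

**Blocks.** Join two points of $X$ if their distance is at most $4\ell$. The resulting graph is connected. The vertices of a finite connected graph can be ordered so that consecutive ones have graph distance at most $3$ [Ka]. Cutting this list gives $k/q$ blocks $\{x_{s,1},\dots,x_{s,q}\}$, each of diameter at most $12q\ell$.

Choose $z_s$ at distance $\ell/4$ from $x_{s,1}$. The balls $B(z_s,\ell/8)$ are at distance at least $\ell/8$ from each other and from $X$. Using a frame at $z_s$, let $\iota_s(v)=\exp_{z_s}(\ell v/8)$ for $|v|<1$.

Scale $\mathcal E$ so that its configurations lie in the unit disc of $\mathbb R^2\subset\mathbb R^n$, and let $(v_1,\dots,v_q)$ be a vertex of $\mathcal E$. For $x=x_{s,j}$, call $x'=\iota_s(v_j)$ its *target*.

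**A uniformly bi-Lipschitz rearrangement.** The set $Y$ consisting of $X$ and all targets is $4\kappa\ell$-separated, with $\kappa=\kappa(q)>0$. Join each $x$ to $x'$ by a smooth path of length at most $C\ell$ that stays at distance at least $\kappa\ell$ from $Y\setminus\{x,x'\}$. To do this, take a segment in normal coordinates and detour around small disjoint balls, which is possible because $n\ge2$.

Multiply the velocity of this path by a cutoff of radius $\kappa\ell/2$ about the moving point, and take the flow. This gives a diffeomorphism $\Phi_x$ supported in $B(x,C\ell)$ that sends $x$ to $x'$ and fixes $Y\setminus\{x,x'\}$. By Gronwall's inequality it is $C$-bi-Lipschitz.

Each ball $B(x,C\ell)$ meets only boundedly many others. Colour these balls with boundedly many colours so that balls of the same colour are disjoint. The product of the $\Phi_x$ of one colour is still $C$-bi-Lipschitz. Composing over the colours gives a diffeomorphism $\Phi$ with $\Phi(x)=x'$ for all $x\in X$. Its bi-Lipschitz constant depends only on $n$ and $q$.

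**The family.** Apply equivariant cellular approximation to the diagonal map $\mathcal E\to\mathcal E^{k/q}$. This gives an equivariant map $(\Delta_s)_s$ into the $(q-1)$-skeleton of the product. Thus, for each $e\in\mathcal E$, at most $q-1$ of the $\Delta_s(e)$ fail to be vertices.

Define $\Gamma(e)$ by
$$x_{s,j}(e)=\Phi^{-1}\iota_s\big(\Delta_s(e)_j\big),\qquad y=\Phi^{-1}(x_{1,1}),$$
where $x_{1,1}$ is the original point of $X$, so $y$ does not depend on $e$. This map is continuous and equivariant, and $L(\Gamma(e))\ge c\ell$.

If $\Delta_s(e)$ is a vertex, block $s$ occupies its original positions in some order. So, as a set, the positive part of $\Gamma(e)$ is obtained from $X$ by relocating at most $q^2$ points. Lemma 3 gives
$$V(\Gamma(e))\le m_k+Cq^2P(c\ell)+o(1).$$
Since $\ell\ge cb^{-1/n}$, the lemma follows for small $b$. ∎

**Proposition 9.** *Under the assumptions of Lemma 8, $V$ has a critical point with $L\ge L_1$ and $|V-m_k|\le\delta$.*

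*Proof.* Suppose not. Then $|\nabla V|$ has a positive lower bound on the compact set $\{L\ge L_1,\ |V-m_k|\le\delta\}$.

Run the negative gradient flow from $\Gamma(e)$ until $V\le m_k-\delta$. To reach $L=L_1$, a trajectory would have to travel a length of at least $\frac12$ inside $\{L_1\le L\le L_1+1\}$. By Lemma 6 this lowers $V$ by at least $\beta/2>2\delta$, so it cannot happen before the trajectory stops.

The stopping time is therefore finite. It is continuous in $e$, because the flow crosses the level $m_k-\delta$ transversally. We obtain a continuous equivariant map
$$\tilde\Gamma:\mathcal E\to\{L\ge L_1,\ V\le m_k-\delta\}.$$
By Lemma 7 its image misses $\mathcal Z$. So $(\rho_1,\dots,\rho_q)\circ\tilde\Gamma$ misses the diagonal, which contradicts [BZ]. ∎

## 5. Proof of Theorem A

Let $\xi=(X,y)$ be given by Proposition 9, and let $u=u_\xi$. Then $u$ solves the equation. Assertion 3 follows from (2.4) if $L_1$ is large and $\varepsilon$ is small.

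**Local extrema.** At a positive local maximum or a negative local minimum, the equation gives $|u|\ge1$. Choose $R_0$ with $U(R_0)<\frac14$. By (2.4), every such extremum lies within distance $R_0$ of a point of $\xi$.

On each of these balls, $u$ is as close as we like to $\pm U$ in $C^2$, provided $L_1$ is large and $\varepsilon$ is small. The only critical point of $U$ is a nondegenerate maximum, so each ball contains exactly one such extremum. This proves assertion 2.

Every component of $\{u<0\}$ contains a negative local minimum. Hence $\{u<0\}$ is connected.

**The positive spikes leave no large hole.** We claim that $d_X\le H$ everywhere, with $H=H(a)$ independent of $\varepsilon$.

Any set of at least $k/2$ points contains a pair at distance at most $\ell_a=Ca^{-1/n}$. Fix $N$ with $\frac N2P(\ell_a)>C_1+2$. For small $\varepsilon$ we have $N<k/2$. Removing a point of a closest pair $N$ times therefore lowers $V(X)$ by more than $C_1+2-o(1)$.

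If $X$ missed a ball of radius $H$, we could reinsert $N$ points in that ball, at distance at least $H/(2N)$ from each other and from $X$. For $H$ large in terms of $N$, this costs less than $1$. The result would have $V<m_k$ by (I), which is impossible. This proves the claim.

**The positive set is connected.** Since $\sum_{x\in X}U(d(\cdot,x))\ge U(H)$, the term $o(1)$ in (2.8) can be absorbed. This gives
$$u\ge\tfrac12U(d_X)-2U(d(\cdot,y)).$$
Choose $C_0$ with $U(t+C_0)\le U(t)/5$ for all $t\ge0$. Then $u>0$ on
$$\Omega=\{x:d(x,y)-d_X(x)>C_0\}.$$

Let $B=B(y,H+C_0+1)$. For small $\varepsilon$, its radius is below the injectivity radius of $M_\varepsilon$. Since $n\ge2$, the set $M_\varepsilon\setminus B$ is connected, and it lies in $\Omega$.

Because $d_X$ is $1$-Lipschitz, $d(\cdot,y)-d_X$ is nondecreasing along radial geodesics in $B$. So every point of $\Omega\cap B$ can be joined to $\partial B$ inside $\Omega$. Hence $\Omega$ is connected.

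Every component of $\{u>0\}$ contains a positive local maximum. This point lies within distance $R_0$ of $X$, so it belongs to $\Omega$ once $L_1>C_0+2R_0$. Thus $\{u>0\}$ is connected, which proves assertion 1.

By assertion 2, different values of $k$ give different pairs $\pm u$. Taking $a=b/2$ yields
$$N_2(\varepsilon)\ge\frac b{2q}\,\varepsilon^{-n}-1 .\qquad∎$$

## 6. Proof of Theorem B

Take one positive point $x$ and one negative point $y$, with $r=d(x,y)\ge L_0$. Put $I(x,y)=J(u_{(x,y)})-2c_\infty$. By uniqueness, $u_{(y,x)}=-u_{(x,y)}$, so $I$ is symmetric. Applying Lemma 3 twice gives
$$\tfrac12P(r)-o(1)\le I\le2P(r)+o(1).$$

Choose $L_1$ large, with $\delta':=P(L_1)/4<\delta$. For small $\varepsilon$, the compact set $\Sigma=\{r\ge L_1,\ I\le\delta'\}$ misses $\{r=L_1\}$. It is therefore invariant under the negative gradient flow of $I$. It also contains $\{r\ge L_2\}$ for a fixed $L_2$.

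Pushing close pairs apart along their geodesic deformation retracts $C(M)$ onto the image of $\{r\ge L_2\}$. Hence the image of $\Sigma$ has category $\operatorname{cat}C(M)$ in $C(M)$. By the Lusternik–Schnirelmann theorem, it contains at least that many critical points of $I$.

These critical points give distinct pairs $\pm u$. Indeed, if $u_{(x,y)}=u_{(x',y')}$, then $x'$ is close to $x$ by (2.4). Since $\bar u$ is strictly concave there, $x'=x$. Similarly $y'=y$.

The local extrema are counted as in Section 5. Each nodal domain contains one of them, so there are exactly two nodal domains. ∎

**The improvement can be strict.** Let $M=S^n/\mathbb Z_3$ be a lens space, with $n\ge3$ odd. Let $\tilde C$ be the complement of the diagonal in $M\times M$.

The space $\tilde C$ fibres over the $\mathbb Z/2$-homology sphere $M$ with $\mathbb Z/2$-acyclic fibre. By the Gysin sequence of the double cover, $C(M)$ has the $\mathbb Z/2$-cohomology ring of $\mathbb RP^n$. Thus $\operatorname{cupl}C(M)=n+1$.

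With $\mathbb Z/3$ coefficients, $H^{2n-1}(M\times M)$ has dimension $2$ and is pulled back from $K(\mathbb Z_3^2,1)$. By the Thom isomorphism, the kernel of its restriction to $\tilde C$ has dimension at most $\dim H^{n-1}(M)=1$. So $\tilde C$ carries a nonzero class of degree $2n-1$ pulled back from an aspherical space. Such a class forces $\operatorname{cat}\tilde C\ge2n$, and passing to a covering space does not increase the category [CLOT]. Since $C(M)$ is an open $2n$-manifold, $\operatorname{cat}C(M)=2n$.
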